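\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\title[Depth of Fiber Cones and Reduction Numbers]{Almost Minimal Multiplicities, Depth of Fiber Cones, and Reduction Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{lemma}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{\bf Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\gr}{gr}
\def\ls{\leqslant}
\def\gs{\geqslant}
\def\eps{\varepsilon}
\def\fm{\mathfrak{m}}
\def\fp{\mathfrak{p}}
\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\def\fM{\mathfrak{M}}
\def\fP{\mathfrak{P}}
\def\fQ{\mathfrak{Q}}
\def\MM{\mathbb{M}}
\def\G{\mathcal G}
\def\R{\mathcal R}
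\def\F{\mathcal F}

\begin{document}

\begin{abstract}
Let $I$ be an ideal of analytic spread $s$ in a local ring $(R,\fm)$, with minimal reduction $J$. If $I\fm/J\fm$ has length at most one, we determine the depth of the fiber cone of $I$ in terms of the depth of its associated graded algebra, assuming only that the associated graded algebra of $J$ has depth at least $s$. A version for higher powers holds under Artin-Nagata conditions. We show that length one is the exact limit: in length two, either algebra can have depth zero while the other has depth at least $s-1$. We also prove, with no residual assumptions, that $I$ has the expected reduction number if $I\fm=J\fm$ and its associated graded algebra is Cohen-Macaulay. These results strengthen theorems of J.~Monta\~no.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be an ideal in a Noetherian local ring $(R,\fm)$ of dimension $d$ with infinite residue field. The fiber cone $$\F(I)=\bigoplus_{n\gs 0}I^n/I^n\fm$$ is a quotient of both the Rees algebra $\R(I)$ and the associated graded algebra $\G(I)$. The depths of the last two algebras are closely tied to each other, but in general they say little about the depth of $\F(I)$ (see \cite{CGPU}). Our goal is to find out exactly how small the module $I\fm/J\fm$ must be, for a minimal reduction $J$ of $I$, for the depth of $\G(I)$ to control that of $\F(I)$.

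For $\fm$-primary ideals in Cohen-Macaulay rings, S.~Goto \cite{Go} studied the case $I\fm=J\fm$, in which $\F(I)$ is Cohen-Macaulay if and only if $\depth\G(I)\gs d-1$. A.~Jayanthan and J.~Verma \cite{JV} proved that if $\lambda(I\fm/J\fm)=1$ and $\depth\G(I)\gs d-2$, then $\depth\F(I)\gs d-1$. Their theorem is an analogue of Sally's conjecture, which was settled by M.~Rossi and G.~Valla \cite{RV2} and by H.-J.~Wang \cite{Wa}. The $\fm$-primary theory is treated uniformly in \cite[Chapters 4 and 5]{RV1}.

Following the work of C.~Polini and Y.~Xie \cite{PX} on the $j$-multiplicity, J.~Monta\~no \cite{Mo} extended these results to ideals of analytic spread $s$, grade $g$, and reduction number $r$ in a Cohen-Macaulay ring that satisfy the residual conditions $G_s$ and $AN^-_{s-2}$. For such ideals his main theorems state the following.
\begin{enumerate}
\item[A)] \cite[4.2]{Mo} If $r_J(I)=r$ and $J\cap I^n\fm=JI^{n-1}\fm$ for $2\ls n\ls r$, then $\F(I)$ is Cohen-Macaulay if and only if $\depth\G(I)\gs s-1$, if and only if $\depth\R(I)\gs s$.
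\item[B)] \cite[4.8]{Mo} If $I\fm=J\fm$ and $\G(I)$ is Cohen-Macaulay, then $r\ls s-g+1$, $\F(I)$ is Cohen-Macaulay, and so is $\R(I)$ when $g\gs2$. A converse holds under depth assumptions on the powers of $I$.
\item[C)] \cite[5.3]{Mo} If $s=d$, $I$ is of almost Goto-minimal $j$-multiplicity, $\depth R/I^j\gs\min\{d-g-j+1,1\}$ for $j=1,2$, and $\depth\G(I)\gs d-2$, then $\depth\F(I)\gs d-1$.
\end{enumerate}

The paper is organized as follows. Section 2 fixes the notation, and Section 3 derives what we need from the residual conditions. In Section 4 we prove our main result, an exact formula that contains both A) and C).

\medskip
\noindent{\bf Theorem \ref{main}.} {\it Let $R$ be a Noetherian local ring with infinite residue field, $I$ an ideal of analytic spread $s$, and $J$ a minimal reduction of $I$. Let $t\gs1$ be such that $\eps=\lambda(I^t\fm/JI^{t-1}\fm)$ is finite, and assume one of the following:
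\begin{enumerate}
\item[(a)] $t=1$ and $\depth\G(J)\gs s$;
\item[(b)] $R$ is Cohen-Macaulay, $I$ satisfies $G_s$ and $AN^-_{s-2}$, and $J\cap I^n\fm=JI^{n-1}\fm$ for $2\ls n\ls t-1$.
\end{enumerate}
Set $\delta=0$ if $JI^{n-1}\cap I^n\fm=JI^{n-1}\fm$ for every $n\gs t$, and $\delta=1$ otherwise.
\begin{enumerate}
\item If $\depth\G(I)\gs s-1$, then $\F(I)$ is Cohen-Macaulay if and only if $\delta=0$.
\item If $\eps\ls1$, then $\depth\F(I)=\min\{\depth\G(I)+1,\,s-\delta\}=\min\{\depth\R(I),\,s-\delta\}$.
\end{enumerate}}
\medskip

Statement A) follows by taking $t=r+1$, so that $\eps=\delta=0$. Statement C) follows by taking $t=1$, and its assumptions on $R/I$ and $R/I^2$ are not needed. Condition (a) is strictly weaker than the residual conditions, and it does not require $R$ to be Cohen-Macaulay. Part (1) is a companion to the criteria in \cite[Section 2]{CGPU}, which assume colon conditions on the powers of $I$ in place of a depth bound.

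The known proofs of Sally's conjecture and its variants that we have cited pass to dimension two. We work instead with a Sally module, localized at a single prime. This is what allows us to remove the hypotheses above.

In Section 5 we show that the bound in B) needs no residual condition at all. We also identify the condition that makes $\F(I)$ Cohen-Macaulay.

\medskip
\noindent{\bf Theorem \ref{CM}.} {\it Let $R$ be a Cohen-Macaulay local ring with infinite residue field, $I$ an ideal of analytic spread $s$ and grade $g$, and $J$ a minimal reduction of $I$. Assume $\G(I)$ is Cohen-Macaulay and $\eps=\lambda(I\fm/J\fm)$ is finite.
\begin{enumerate}
\item $r_J(I)\ls s-g+1+\eps$.
\item If $I$ satisfies $G_s$ and $g\gs\eps+2$, then $\R(I)$ is Cohen-Macaulay.
\item If $\eps=0$, then $\F(I)$ is Cohen-Macaulay if and only if $\depth\G(J)\gs s$. In this case $a(\F(I))\ls-g+1$.
\end{enumerate}}
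\medskip

In Section 6 we show that these hypotheses cannot be dropped. One might hope that a formula like the one in Theorem \ref{main} holds for larger $\eps$, with $s-\eps$ as the cutoff. It fails completely already for $\eps=2$.

\medskip
\noindent{\bf Theorem \ref{two}.} {\it For every $d\gs2$ there is a Cohen-Macaulay local ring $(R,\fm)$ of dimension $d$ with $\fm$-primary ideals $I_1\subset I_2\subset I_3=\fm$ and a common minimal reduction $J$ such that $\lambda(I_i\fm/J\fm)=2$ for each $i$, and
\begin{enumerate}
\item $\F(I_1)$ is a hypersurface ring and $\depth\G(I_1)=0$;
\item $\depth\G(I_2)\gs d-1$ and $\depth\F(I_2)=0$;
\item $e(R)=\mu(\fm)-d+3$ and $\depth\G(\fm)=0$.
\end{enumerate}}
\medskip

Sally's conjecture gives $\depth\G(\fm)\gs d-1$ when $e(R)=\mu(\fm)-d+2$, and an example of Wang (see \cite{CPR}) has depth $d-2$ at the next value of the multiplicity. Part (3) shows that the natural guess $\depth\G(\fm)\gs d-2$ for that value is false in every dimension $d\gs3$.

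\section{Preliminaries}

Throughout, $(R,\fm,k)$ is a Noetherian local ring of dimension $d$ with $k$ infinite. We fix a proper ideal $I$ of analytic spread $s>0$ and a minimal reduction $J=(x_1,\ldots,x_s)$, and we write $J_i=(x_1,\ldots,x_i)$. The least $n$ with $I^{n+1}=JI^n$ is denoted by $r_J(I)$, and $r(I)$ is the minimum of these numbers over all $J$. Length is denoted by $\lambda$. Since the $x_i$ are part of a minimal generating set of $I$, we have
\begin{equation}\label{mingen}
J_i\cap I\fm=J_i\fm\qquad\text{for }0\ls i\ls s.
\end{equation}

Let $z$ be a variable and set
$$u=z^{-1},\qquad T_i=x_iz,\qquad S=R[Jz,u]\subseteq A=R[Iz,u].$$
We write $T$ for the sequence $T_1,\ldots,T_s$. The ideal $\fP=(\fm,u)S$ is prime, and $P=S/\fP=\F(J)$ is the polynomial ring $k[T]$, a Noether normalization of $\F(I)$. The unique maximal homogeneous ideal of $S$ is $\fM=\fP+TS$. Depths of finite graded $S$-modules are taken with respect to $\fM$, and the zero module has infinite depth. For $\G(I)$, $\G(J)$, and $\F(I)$ this is the usual depth. We will use the standard inequality
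\begin{equation}\label{loc}
\depth X_\fQ\gs\depth X-\dim S/\fQ,
\end{equation}
valid for a finite graded $S$-module $X$ and a homogeneous prime $\fQ$.

A {\it $J$-good filtration} is a descending chain of ideals $\MM=\{M_n\}_{n\in\mathbb Z}$ such that $M_n=R$ for $n<0$ and $JM_n\subseteq M_{n+1}$ for all $n$, with equality for $n\gg0$. The finite $S$-module $N(\MM)=\bigoplus_nM_nz^n$ has $u$ as a regular element, and $N(\MM)/uN(\MM)=\gr\MM=\bigoplus_n M_n/M_{n+1}$. Therefore
$$\depth N(\MM)=\depth\gr\MM+1.$$
In particular, $\depth A=\depth\G(I)+1$ and $\depth S=\depth\G(J)+1$.

For $j\gs0$, the {\it truncation} $\MM^{(j)}$ is the filtration whose $n$th term is $M_n$ for $n\ls j$ and $J^{n-j}M_j$ for $n\gs j$. If $N=N(\MM)$, we write $N^{(j)}=N(\MM^{(j)})$. These modules form an ascending chain that ends at $N$. The quotient $N^{(j)}/N^{(j-1)}$ is annihilated by $u$ and is generated by its component $M_j/JM_{j-1}$ of degree $j$. Quotients of the form $N/N^{(j)}$ are versions of the Sally module of W.~Vasconcelos \cite{Va}, and the chain of truncations goes back to M.~Vaz Pinto \cite{VP}.

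The next two results allow us to pass between $\G(I)$ and $\R(I)$.

\begin{thm}[{\cite[3.6 and 3.10]{HM}}]\label{HM}
One has $\depth\R(I)\gs\depth\G(I)$. If $\depth\G(I)<\depth R$, then $\depth\R(I)=\depth\G(I)+1$.
\end{thm}

Recall that $I$ satisfies $G_s$ if $\mu(I_\fp)\ls\height\fp$ for all $\fp\in V(I)$ of height less than $s$.

\begin{thm}[{\cite{IT}, \cite[3.5]{SUV}}]\label{IT}
Assume $R$ is Cohen-Macaulay and $I$ has grade $g>0$. Then $\R(I)$ is Cohen-Macaulay if and only if $\G(I)$ is Cohen-Macaulay with negative $a$-invariant. If $\G(I)$ is Cohen-Macaulay and $I$ satisfies $G_s$, then $a(\G(I))=\max\{-g,\,r(I)-s\}$.
\end{thm}

\section{Artin-Nagata Properties}

In this section $R$ is Cohen-Macaulay. A proper ideal $K=(y_1,\ldots,y_i):I$, with the $y_j$ in $I$, is a {\it geometric $i$-residual intersection} of $I$ if $\height K\gs i$ and $\height(I+K)>i$. The ideal $I$ satisfies $AN_h^-$ if $R/K$ is Cohen-Macaulay for all such $K$ with $i\ls h$. Every $\fm$-primary ideal satisfies $G_d$ and $AN^-_{d-2}$. We use the residual conditions only through the following facts.

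\begin{prop}[{\cite[1.11]{U}, \cite[2.3]{JU}; see \cite[3.1--3.3]{Mo}}]\label{res}
Assume $I$ satisfies $G_s$ and $AN^-_{s-2}$. Then $\height(J:I)\gs s$, and the generators of $J$ can be chosen so that
$$(J_i:x_{i+1})\cap I=J_i\quad\text{and}\quad\depth R/J_i\gs d-i\qquad\text{for }0\ls i\ls s-1.$$
Moreover, $s$ general elements of $I$ generate a minimal reduction and have these properties.
\end{prop}

The next lemma extends \cite[4.1]{Mo} so that it applies to truncated filtrations. The first paragraph of the proof follows the induction given there.

\begin{lemma}\label{VV}
Assume $I$ satisfies $G_s$ and $AN^-_{s-2}$. Let $\MM$ be a $J$-good filtration with $M_0\in\{R,\fm\}$ and $M_1\subseteq IM_0$. If $J\cap M_n=JM_{n-1}$ for every $n\gs2$, then $\depth\gr\MM\gs s$. In particular, $\depth\G(J)\gs s$.
\end{lemma}

\begin{proof}
Choose generators as in Proposition \ref{res} and put $K_i=J_i:x_{i+1}$, a proper ideal. We first claim that
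\begin{equation}\label{inter}
J_i\cap M_n=J_iM_{n-1}\qquad\text{for all }i\text{ and }n.
\end{equation}
For $n\ls1$ this is either trivial or a consequence of \eqref{mingen}, and for $i=s$ and $n\gs2$ it is the hypothesis. We use descending induction on $i$ and ascending induction on $n\gs2$. An element of $J_i\cap M_n$ lies in $J_{i+1}M_{n-1}$, so it has the form $y+x_{i+1}w$ with $y\in J_iM_{n-1}$ and $w\in K_i\cap M_{n-1}$. Since $M_{n-1}\subseteq I$, we get $w\in J_i\cap M_{n-1}=J_iM_{n-2}$. Hence $x_{i+1}w\in J_iM_{n-1}$, which proves the claim.

Let $Z_i=\bigoplus_n(M_n+J_i)/(M_{n+1}+J_i)$. Then $Z_0=\gr\MM$, and $Z_{i+1}=Z_i/T_{i+1}Z_i$ by \eqref{inter}. Let $W_i=0:_{Z_i}T_{i+1}$. If $y\in M_n$ represents an element of $W_i$, then
$$x_{i+1}y\in J_i+(J_{i+1}\cap M_{n+2})=J_i+x_{i+1}M_{n+1},$$
so $y\in K_i+M_{n+1}$. Thus $[W_i]_n$ is the image of $K_i\cap M_n$. Now $K_i\subseteq M_0$ and $K_i\cap(M_1+J_{i+1})=J_i$. It follows that $W_i\cong K_i/J_i$ is concentrated in degree zero and that $W_i\cap T_{i+1}Z_i=0$. Hence $T_{i+1}$ is regular on $Z_i'=Z_i/W_i$, and there is an exact sequence
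\begin{equation}\label{WZ}
0\longrightarrow W_i\longrightarrow Z_{i+1}\longrightarrow Z_i'/T_{i+1}Z_i'\longrightarrow0.
\end{equation}

The exact sequences
$$0\to R/K_i\xrightarrow{x_{i+1}}R/J_i\to R/J_{i+1}\to0\quad\text{and}\quad0\to K_i/J_i\to R/J_i\to R/K_i\to0$$
give first $\depth R/K_i\gs s-i$ and then $\depth W_i\gs s-i$. We now prove $\depth Z_i\gs s-i$ by descending induction, the case $i=s$ being trivial. If $\depth Z_{i+1}\gs s-i-1$, then the last module in \eqref{WZ} has depth at least $s-i-1$. So $Z_i'$ has depth at least $s-i$, and therefore so does $Z_i$. The final assertion is the case $M_n=J^n$.
\end{proof}

Suppose $s=d$. Let $x_1,\ldots,x_d$ be general elements of $I$ and set $\overline R=R/(J_{d-1}:I^\infty)$. In \cite{Mo}, $I$ is said to be of {\it Goto-minimal}, respectively {\it almost Goto-minimal}, {\it $j$-multiplicity} if $\overline{I\fm}/\overline{x_d\fm}$ has length $0$, respectively $1$.

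\begin{lemma}\label{jmult}
If $s=d$ and $I$ satisfies $G_d$ and $AN^-_{d-2}$, then $\overline{I\fm}/\overline{x_d\fm}\cong I\fm/J\fm$.
\end{lemma}

\begin{proof}
By Proposition \ref{res}, $x_d$ is regular on $I/J_{d-1}$, so $(J_{d-1}:I^\infty)\cap I=J_{d-1}$. By \eqref{mingen}, the kernel of $I\fm\to\overline{I\fm}$ is then $J_{d-1}\fm$.
\end{proof}

\section{Depth of the Fiber Cone}

We return to an arbitrary Noetherian local ring. The following form of Sally's conjecture is the key step. It asserts that a certain Sally module is Cohen-Macaulay. Its proof bounds the number of steps needed to generate that module by the rank of the module. For $\fm$-primary ideals in rings with a coefficient field, S.~Kumashiro \cite[3.2]{Ku} recently obtained a bound of this kind from the Cayley-Hamilton theorem.

\begin{thm}\label{key}
Let $M_0$ be $R$ or $\fm$, let $M_n=I^nM_0$ for $n\gs0$, and let $N=N(\MM)$. Assume that for some $t\gs1$,
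$$\lambda(M_t/JM_{t-1})\ls1\qquad\text{and}\qquad\depth N^{(t-1)}\gs s+1.$$
Then $D=N/N^{(t-1)}$ has a finite filtration whose factors are shifts of $P$. In particular, $\depth N\gs s$.
\end{thm}

\begin{proof}
Since $M_t=IM_{t-1}$, the length assumption gives $a\in I$ with $M_t=JM_{t-1}+aM_{t-1}$. Multiplying by powers of $I$, we get $M_{j+1}=JM_j+aM_j$ for $j\gs t-1$. Comparing homogeneous components then yields
\begin{equation}\label{step}
N^{(j+1)}=N^{(j)}+az\,N^{(j)}\qquad\text{for }j\gs t-1.
\end{equation}

The module $N^{(t)}/N^{(t-1)}$ is cyclic and is annihilated by $\fP$. By \eqref{step}, multiplication by $az$ maps $N^{(j)}/N^{(j-1)}$ onto $N^{(j+1)}/N^{(j)}$ for $j\gs t$. Hence, up to shifts,
$$N^{(j)}/N^{(j-1)}\cong P/\fb_j\qquad\text{for }j\gs t,$$
where $\fb_t\subseteq\fb_{t+1}\subseteq\cdots$ and $\fb_j=P$ for $j\gg0$. Let $\rho$ be the number of $j\gs t$ with $\fb_j=0$, and put $D'=N^{(t-1+\rho)}/N^{(t-1)}$. Then $D'$ has a filtration by $\rho$ shifts of $P$. Moreover, $D$ is supported in $V(\fP)$ and $(D/D')_\fP=0$. It suffices to prove that $D=D'$.

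Suppose not, and let $\fQ$ be a minimal prime of $D/D'$. It is homogeneous and strictly contains $\fP$, so $\dim S/\fQ\ls s-1$. By \eqref{loc} we have $\depth N^{(t-1)}_\fQ\gs2$. Also $\depth N_\fQ\gs1$, because $u\in\fQ$. Therefore $\depth D_\fQ\gs1$. The nonzero module $(D/D')_\fQ$ has finite length, so it embeds in $H^1_\fQ(D'_\fQ)$. This forces $H^1_\fQ(P_\fQ)\ne0$, and hence the regular local ring $P_\fQ$ has dimension one.

Let $\pi\in\fQ$ generate the maximal ideal of $P_\fQ$. Then $\pi$ is a parameter for the one-dimensional Cohen-Macaulay module $D_\fQ$, so it is regular on $D_\fQ$. As $(D/D')_\fQ$ has finite length, the snake lemma gives
$$\lambda(D_\fQ/\pi D_\fQ)=\lambda(D'_\fQ/\pi D'_\fQ)=\rho.$$

Now consider the ascending chain $X_j=(N^{(j)}+\pi N)_\fQ$ for $j\gs t-1$. Its union is $N_\fQ$, and $\lambda(N_\fQ/X_{t-1})=\rho$. Since $\pi N$ is stable under multiplication by $az$, equation \eqref{step} gives $X_{j+1}=X_j+azX_j$. So if two consecutive terms are equal, the chain is constant from there on. The chain therefore increases strictly until it reaches $N_\fQ$, and hence $X_{t-1+\rho}=N_\fQ$. By Nakayama's lemma $(D/D')_\fQ=0$, a contradiction.
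\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $R$ be a Noetherian local ring with infinite residue field, $I$ an ideal of analytic spread $s$, and $J$ a minimal reduction of $I$. Let $t\gs1$ be such that $\eps=\lambda(I^t\fm/JI^{t-1}\fm)$ is finite, and assume one of the following:
\begin{enumerate}
\item[(a)] $t=1$ and $\depth\G(J)\gs s$;
\item[(b)] $R$ is Cohen-Macaulay, $I$ satisfies $G_s$ and $AN^-_{s-2}$, and $J\cap I^n\fm=JI^{n-1}\fm$ for $2\ls n\ls t-1$.
\end{enumerate}
Set $\delta=0$ if $JI^{n-1}\cap I^n\fm=JI^{n-1}\fm$ for every $n\gs t$, and $\delta=1$ otherwise.
\begin{enumerate}
\item If $\depth\G(I)\gs s-1$, then $\F(I)$ is Cohen-Macaulay if and only if $\delta=0$.
\item If $\eps\ls1$, then $\depth\F(I)=\min\{\depth\G(I)+1,\,s-\delta\}=\min\{\depth\R(I),\,s-\delta\}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $M_n=I^n\fm$ for $n\gs0$ and $N=N(\MM)$. Then $N=(\fm,u)A$, so there is an exact sequence
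\begin{equation}\label{NAF}
0\longrightarrow N\longrightarrow A\longrightarrow\F(I)\longrightarrow0.
\end{equation}
We first check that $\depth N^{(t-1)}\gs s+1$. In case (a) we have $N^{(0)}=\fP$, and the inequality follows from $\depth S\gs s+1$ and $\depth S/\fP=s$. In case (b) it follows from Lemma \ref{VV} applied to $\MM^{(t-1)}$.

(1): Set $D=N/N^{(t-1)}$ and $E=A/N^{(t-1)}$, so that
$$0\longrightarrow D\longrightarrow E\longrightarrow\F(I)\longrightarrow0$$
is exact. For $j\gs t$ we have $\fm^\eps M_j\subseteq JM_{j-1}$, so $N^{(j)}/N^{(j-1)}$ is annihilated by $u$ and $\fm^\eps$. Thus the support of $E$ is $V(\fP)$, and $T$ is a system of parameters of $E$. Since $\depth A\gs s$ and $\depth N^{(t-1)}\gs s+1$, we have $\depth E\gs s$. Hence $T$ is a regular sequence on $E$.

The long exact sequence of Koszul homology now identifies $H_1(T;\F(I))$ with the kernel of $D/TD\to E/TE$. The source of this map vanishes in degrees $n<t$. In degree $n\gs t$ it is the natural map $I^n\fm/JI^{n-1}\fm\to I^n/JI^{n-1}$. Therefore
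$$H_1(T;\F(I))\cong\bigoplus_{n\gs t}\frac{JI^{n-1}\cap I^n\fm}{JI^{n-1}\fm}.$$
This module vanishes if and only if $\F(I)$ is Cohen-Macaulay.

(2): By Theorem \ref{key}, $\depth N\gs s$. So \eqref{NAF} shows that the map $H^i_\fM(A)\to H^i_\fM(\F(I))$ is bijective for $i\ls s-2$ and injective for $i=s-1$. If $\depth\G(I)\ls s-2$, it follows that $\depth\F(I)=\depth A=\depth\G(I)+1$. If $\depth\G(I)\gs s-1$, it follows that $\depth\F(I)\gs s-1$, and then $\depth\F(I)=s-\delta$ by (1). This proves the first equality. The second follows from Theorem \ref{HM}, because $\depth R\gs s$ in both cases (a) and (b).
\end{proof}

If $\eps=0$, then $I^n\fm=JI^{n-1}\fm$ for all $n\gs t$, so $\delta=0$. Taking $t=r_J(I)+1$ in case (b), we obtain $\depth\F(I)=\min\{\depth\G(I)+1,s\}$ under the hypotheses of \cite[4.2]{Mo}. This special case is implicit in the proof given there. The next corollary removes the depth assumptions from \cite[5.3]{Mo}, adds the converse, and covers all smaller depths.

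\begin{cor}\label{almost}
Let $R$ be Cohen-Macaulay, and let $I$ be an ideal of analytic spread $d$ satisfying $G_d$ and $AN^-_{d-2}$. Assume $I$ is of almost Goto-minimal $j$-multiplicity, and let $J$ be generated by $d$ general elements of $I$. Then
$$\min\{\depth\F(I),\,d-1\}=\min\{\depth\G(I)+1,\,d-1\}.$$
Moreover, the following are equivalent:
\begin{enumerate}
\item[i)] $\F(I)$ is Cohen-Macaulay.
\item[ii)] $\depth\G(I)\gs d-1$ and $JI^{n-1}\cap I^n\fm=JI^{n-1}\fm$ for all $n\gs2$.
\item[iii)] $\depth\R(I)\gs d$ and $JI^{n-1}\cap I^n\fm=JI^{n-1}\fm$ for all $n\gs2$.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma \ref{jmult}, Theorem \ref{main} applies with $t=\eps=1$. The intersection condition for $n=1$ is \eqref{mingen}.
\end{proof}

The same method applies to $\G(I)$ itself. For $\fm$-primary ideals the next statement is known \cite{CPV,El,Hu}. For $s=d$ and $t=2$, Polini and Xie \cite{PX} proved it under the additional assumption $\depth R/I\gs\min\{\dim R/I,1\}$.

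\begin{cor}\label{sally}
Let $R$ be Cohen-Macaulay, and assume $I$ satisfies $G_s$ and $AN^-_{s-2}$. If for some $t\gs1$ we have $J\cap I^n=JI^{n-1}$ for $2\ls n\ls t-1$ and $\lambda(I^t/JI^{t-1})\ls1$, then $\depth\G(I)\gs s-1$.
\end{cor}

\begin{proof}
Apply Lemma \ref{VV} to the truncation $\MM^{(t-1)}$ of the $I$-adic filtration, and then Theorem \ref{key} with $M_0=R$.
\end{proof}

\section{Cohen-Macaulay Associated Graded Algebra}

In \cite[4.7]{Mo} the bound $r(I)\ls s-g+1$ is obtained by comparing $\G(I)$ with $\G(J)$, and the residual conditions are used to make $\G(J)$ Cohen-Macaulay. We avoid $\G(J)$ altogether by annihilating Koszul homology, using a standard spectral sequence.

\begin{thm}\label{red}
Assume $\G(I)$ is Cohen-Macaulay, and let $g$ be the grade of $I$. If $\height(J:I)\gs s$ and $I^{\nu+1}\subseteq J$, then $r_J(I)\ls s-g+\nu$.
\end{thm}

\begin{proof}
We may assume $I\ne J$, so that $\nu\gs1$. Note that $R$ is Cohen-Macaulay because $\G(I)$ is. Set
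$$B=A/u^\nu A,\qquad H_i=H_i(T;B),\qquad\fb=(Iz)A,\qquad\fc=(u,\,Iz,\,J:I)A.$$

The ideal $T\G(I)$ has the same radical as $\G(I)_+$, so its grade is $d-\dim R/I=g$. The ideal $\fc\,\G(I)$ has grade $d-\dim R/(I+(J:I))\gs s$. As $B$ has a finite filtration whose factors are shifts of $\G(I)$, we obtain
\begin{equation}\label{van}
H_i=0\ \text{ for }i>s-g,\qquad H^j_\fc(B)=0\ \text{ for }j<s.
\end{equation}

Each $H_i$ is annihilated by $u^\nu$ and by $TA$. The ideal $TA$ contains $(J:I)\fb$ and a power of $\fb$, so $\fb H_i$ is $\fc$-torsion. Hence $H^j_\fc(H_i)\cong H^j_\fc(H_i/\fb H_i)$ for $j\gs1$, and these modules are annihilated by $\fb$.

We claim that $\fb^{s-g}H_1=0$. If $s=g$, this is part of \eqref{van}, so assume $s>g$. Tensor the Koszul complex $K_\bullet(T;B)$ with the \v Cech complex on generators of $\fc$. The Koszul complex has length $s$, so by \eqref{van} the total complex has no cohomology in negative degrees. In the spectral sequence
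$$E_2^{j,-i}=H^j_\fc(H_i)$$
converging to this cohomology, we thus have $E_\infty^{0,-1}=0$. No differential enters the position $(0,-1)$. The differential leaving it on page $m$ lands in a subquotient of $H^m_\fc(H_m)$, which is annihilated by $\fb$ and vanishes for $m>s-g$. Only the pages $2\ls m\ls s-g$ contribute, so $\fb^{s-g-1}H^0_\fc(H_1)=0$. The claim follows because $\fb H_1\subseteq H^0_\fc(H_1)$.

The exact sequence $0\to A\xrightarrow{u^\nu}A\to B\to0$ gives an $A$-linear surjection from $H_1$ onto $0:_{A/TA}u^\nu$. Since $u^\nu I^{\nu+1}z^{\nu+1}\subseteq Jz$, the image of $I^{\nu+1}z^{\nu+1}$ in $A/TA$ lies in this submodule. It is therefore annihilated by $\fb^{s-g}$, which means that $I^{s-g+\nu+1}=JI^{s-g+\nu}$.
\end{proof}

\begin{thm}\label{CM}
Let $R$ be a Cohen-Macaulay local ring with infinite residue field, $I$ an ideal of analytic spread $s$ and grade $g$, and $J$ a minimal reduction of $I$. Assume $\G(I)$ is Cohen-Macaulay and $\eps=\lambda(I\fm/J\fm)$ is finite.
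\begin{enumerate}
\item $r_J(I)\ls s-g+1+\eps$.
\item If $I$ satisfies $G_s$ and $g\gs\eps+2$, then $\R(I)$ is Cohen-Macaulay.
\item If $\eps=0$, then $\F(I)$ is Cohen-Macaulay if and only if $\depth\G(J)\gs s$. In this case $a(\F(I))\ls-g+1$.
\end{enumerate}
\end{thm}

\begin{proof}
(1): We have $\fm^{\eps+1}I\subseteq J$. Thus $\height(J:I)\gs d\gs s$ and $I^{\eps+2}\subseteq J$, so Theorem \ref{red} applies with $\nu=\eps+1$.

(2): By (1) and Theorem \ref{IT}, $a(\G(I))\ls-g+1+\eps<0$. Hence $\R(I)$ is Cohen-Macaulay, again by Theorem \ref{IT}.

(3): If $\depth\G(J)\gs s$, then $\F(I)$ is Cohen-Macaulay by Theorem \ref{main}. Conversely, assume $\F(I)$ is Cohen-Macaulay. Then it is a graded free $P$-module with a basis containing $1$, so $\F(I)/P$ is free over $P$. Since $I^n\fm=J^n\fm$ for all $n$, we have $A/S\cong\F(I)/P$. From $\depth A=d+1$ and $\depth A/S\gs s$ we conclude that $\depth S\gs s+1$, that is, $\depth\G(J)\gs s$. Finally, $a(\F(I))=r_J(I)-s$ when $\F(I)$ is Cohen-Macaulay, so the last assertion follows from (1).
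\end{proof}

The bound in (1) is attained for $\eps=0$ by the ideals of \cite[6.4]{Mo}. For arbitrary $\eps$ it is attained by the maximal ideal of $k[[x,y]]/(y^{\eps+2})$.

\section{Examples}

We first show that the restriction $\eps\ls1$ in Theorem \ref{main} is optimal. Associated graded algebras of small depth were constructed through their Sally modules in \cite{GNO,Ku,OR}. The point here is that the relevant length stays equal to two while the dimension grows. The element $y$ in the proof is modeled on the socle elements in J.~McCullough's ideals with few generators and large projective dimension \cite{Mc}.

\begin{thm}\label{two}
For every $d\gs2$ there is a Cohen-Macaulay local ring $(R,\fm)$ of dimension $d$ with $\fm$-primary ideals $I_1\subset I_2\subset I_3=\fm$ and a common minimal reduction $J$ such that $\lambda(I_i\fm/J\fm)=2$ for each $i$, and
\begin{enumerate}
\item $\F(I_1)$ is a hypersurface ring and $\depth\G(I_1)=0$;
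\item $\depth\G(I_2)\gs d-1$ and $\depth\F(I_2)=0$;
\item $e(R)=\mu(\fm)-d+3$ and $\depth\G(\fm)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $k$ be any infinite field, let $C=k[x_1,\ldots,x_d]$, and let
$$Q=C[\alpha,\beta]/(\alpha^{2d+2},\,\alpha^2\beta,\,\beta^2),$$
graded by $\deg\alpha=0$ and $\deg\beta=\deg x_i=1$. In $Q$ consider the elements
$$a=x_1\alpha,\qquad c=\beta+\sum_{i=2}^dx_i\alpha^{d-1+i},\qquad w_j=x_1^2\alpha^j\quad(j\gs2).$$
Note that $w_j=0$ for $j\gs2d+2$. These elements satisfy
$$a^2=w_2,\qquad c^2=0,\qquad aw_j=x_1w_{j+1},\qquad w_iw_j=x_1^2w_{i+j},\qquad cw_j=\sum_{i=2}^dx_iw_{j+d-1+i}.$$
Hence the $C$-span $B$ of
$$1,\quad a,\quad c,\quad ac,\quad w_2,\ \ldots,\ w_{2d+1}$$
is a graded subring of $Q$. The listed elements are linearly independent over $C$, as one sees by comparing them with the $C$-basis $1,\alpha,\ldots,\alpha^{2d+1},\beta,\alpha\beta$ of $Q$. Thus $B$ is free over $C$ of rank $2d+4$, with a basis in degrees at most two.

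Let $R$ be the localization of $B$ at $B_+$. It is Cohen-Macaulay of dimension $d$. Since $a$, $c$, and the $w_j$ are nilpotent, $J=(x_1,\ldots,x_d)$ is a minimal reduction of every proper ideal containing it. All ideals below are homogeneous and $B_+$-primary, so we compute in $B$.

Let $U=C[a]$ and $V=C[a,c]=U+cU$. Then $B_1=V_1$ and $V_{n+1}=B_1U_n$. Define
$$I_1=(x_1,\ldots,x_d,a)=U_1B,\qquad I_2=U_1\oplus B_{\gs2}.$$
As $B_{n+1}=C_1B_n$ for $n\gs2$, we find for $n\gs1$ that
\begin{equation}\label{powers}
\fm^n=V_n\oplus B_{\gs n+1},\qquad I_2^n=U_n\oplus B_{\gs n+1},\qquad I_2^n\fm=\fm^{n+1}.
\end{equation}
Likewise, $I_1\fm=\fm^2$ and $J\fm=C_1B_1\oplus B_{\gs3}$. So for each $i$ the module $I_i\fm/J\fm=V_2/C_1B_1$ has basis $a^2,ac$.

Now consider
$$y=x_1^{2d}\alpha^{2d+1}=x_1^{2d-2}w_{2d+1}\in B_{2d}.$$
We claim that
\begin{equation}\label{socle}
y\notin V\qquad\text{and}\qquad yB_1\subseteq V_{2d+1}.
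\end{equation}
Modulo $\beta,x_2,\ldots,x_d$, the ring $V$ maps onto the subring $k[x_1,x_1\alpha]$ of $k[x_1,\alpha]/(\alpha^{2d+2})$. This subring does not contain $x_1^{2d}\alpha^{2d+1}$, which gives the first assertion. For the second, we have $ay=cy=0$ and $x_1y=a^{2d+1}$. For $2\ls i\ls d$,
$$x_iy=c\,a^{d+2-i}x_1^{d-2+i}-\sum_{j=2}^{i-1}x_j\,x_1^{i-j-1}a^{2d+1-i+j}\in V.$$
This proves \eqref{socle}. Together with \eqref{powers}, it yields
\begin{equation}\label{RR}
y\notin\fm^{2d}\qquad\text{and}\qquad y\fm\subseteq\fm^{2d+1}.
\end{equation}

(1): Since $I_1$ is generated in a single degree, $\F(I_1)\cong U\cong C[Y]/(Y^{2d+2})$. The component of $I_1^n$ of degree $n+1$ is $V_{n+1}$. So \eqref{socle} gives $y\notin I_1^{2d-1}$ and $yI_1\subseteq I_1^{2d}$. The initial form of $y$ is therefore annihilated by $\G(I_1)_+$. As $I_1$ is $\fm$-primary, $\depth\G(I_1)=0$.

(2): The module $I_2^2/JI_2=U_2/C_1U_1$ has length one, so $\depth\G(I_2)\gs d-1$ by Corollary \ref{sally}. By \eqref{powers} and \eqref{RR} we have $y\in I_2^{2d-1}\setminus I_2^{2d-1}\fm$ and $yI_2\subseteq I_2^{2d}\fm$. Thus $y$ represents a nonzero socle element of $\F(I_2)$.

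(3): By \eqref{RR}, $\depth\G(\fm)=0$. Finally, $e(R)=\lambda(R/J)=2d+4$, and $\fm$ is minimally generated by the $3d+1$ elements $x_1,\ldots,x_d,a,c,w_3,\ldots,w_{2d+1}$.
\end{proof}

The next example shows that $AN^-_{s-2}$ cannot be weakened to $AN^-_{s-3}$ in Theorem \ref{main}, even if $I\fm=J\fm$ and $\G(I)$ is Cohen-Macaulay. It also shows that the condition on $\G(J)$ in Theorem \ref{CM}, (3) is not automatic.

\begin{example}
Let
$$R=k[[x,y,v,w]]/(xv,xw,yv),\qquad I=(x^2,xy,v^2,vw),\qquad J=(x^2+v^2,\,xy+vw).$$
The ring $R$ is Cohen-Macaulay of dimension two, being the completed Stanley-Reisner ring of a path. One checks directly that $I^2=JI$ and
$$I\fm=J\fm=(x^3,x^2y,xy^2,v^3,v^2w,vw^2).$$
The ideal $I$ vanishes locally at its minimal prime $(x,v)$ and is locally principal on the punctured spectrum, so it satisfies $G_2$. The fiber cone $\F(I)\cong k[x^2,xy,v^2,vw]$ is the coordinate ring of two planes meeting in a point. It has dimension two and depth one.

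On the other hand, $\G(I)$ is Cohen-Macaulay. Indeed, the ideal $(x^2,xy)$ of $k[[x,y]]$ has a hypersurface Rees algebra, so its associated graded algebra $\G'$ is Cohen-Macaulay. The kernel $X$ of the natural map $\G'\to k[[y]]$ then has depth two. Let $X'$ be the analogous module in the variables $v,w$. The decomposition $(x,v)R=xk[[x,y]]\oplus vk[[v,w]]$ gives an exact sequence
$$0\longrightarrow X\oplus X'\longrightarrow\G(I)\longrightarrow k[[y,w]]\longrightarrow0,$$
whence $\depth\G(I)=2$.

Adjoining $g$ power series variables to $R$, $I$, and $J$ gives an example of grade $g$ with $s=d=g+2$. It satisfies $G_s$, and $AN^-_{s-3}=AN^-_{g-1}$ holds trivially.
\end{example}

\begin{example}
Let $I=(x,y)$ and $J=(x)$ in each of the following one-dimensional Cohen-Macaulay rings. In both cases $s=1$ and $G_1$ fails. Also, $\G(J)$ is Cohen-Macaulay, because the defining equations are monomials.
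\begin{enumerate}
\item In $k[[x,y,v]]/(y^2,yv,x^2v)$ we have $I\ne J$ and $I\fm=J\fm$. So case (a) of Theorem \ref{main} applies, although case (b) does not.
\item In $k[[x,y,v]]/(y^2,xy,xv)$ we have $I^2=JI$, but $\F(I)\cong k[X,Y]/(XY,Y^2)$ has depth zero. So for $t=2$ the residual conditions in Theorem \ref{main} cannot be replaced by $\depth\G(J)\gs s$.
\end{enumerate}
\end{example}

\begin{example}
The condition $G_s$ is needed in Theorem \ref{CM}, (2). Let $R=k[[x,y_1,y_2,v]]/(x^3v)$ and $I=J=(x,y_1,y_2)$, so that $g=2$ and $\eps=0$. Then $\G(I)\cong k[[v]][X,Y_1,Y_2]/(vX^3)$ is Cohen-Macaulay with $a$-invariant zero. By Theorem \ref{IT}, $\R(I)$ is not Cohen-Macaulay.
\end{example}

\begin{example}
The converse in \cite[4.8]{Mo} fails without its depth assumptions on the powers of $I$. Let $R$ be the fiber product over $k$ of $k[[\tau^3,\tau^4,\tau^5]]$ and $k[[v]]$, and let $I=(\tau^3,\tau^4)$ and $J=(\tau^3)$. Then $d=s=1$, $g=0$, and $I\fm=J\fm$. The ideal $I$ satisfies $G_1$, and $AN^-_{-1}$ is vacuous. The Hilbert function of $\F(I)$ is $1,2,3,3,\ldots$, so $\F(I)$ is a cubic hypersurface ring. Thus $r(I)=s-g+1$ and $a(\F(I))=-g+1$. However, $\tau^5\notin I$ and $\tau^5\fm\subseteq I^2$, so $\depth\G(I)=0$.
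\end{example}

\end{document}
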